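\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Slow-sweep conversion of atomic to molecular Bose-Einstein condensates at arbitrary interaction strength by locking the ratio of the Bogoliubov frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Interactions are known to spoil the stimulated Raman adiabatic passage from an atomic to a molecular condensate when the sweep is too slow, and to prevent it when they are strong. We show that two explicit frequency chirps overcome both limitations. The first is the known compensation of the mean-field shift. The second holds the ratio of the two Bogoliubov frequencies of the dark state at the golden mean, which is possible at every interaction strength. The dark state then meets no bifurcation, no dynamical instability and no resonance of any order. For the exact $N$-particle dynamics at sweep rate $\dot x$, we prove that the yield differs from its dark-state value, which can be set arbitrarily close to unity, by at most $C(\dot x+N^{-1/2}+\dot x^{-1}e^{-cN^{1/3}})$. The low sweep-rate boundary thus drops from an $N$-independent value to a stretched exponential in $N$. Linear stability alone does not achieve this: we prove that a stable sweep through a 1:2 resonance departs from the followed many-body state already at $\dot x\sim1/N$.
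\end{abstract}

\maketitle

\section{Introduction}

Molecules have been formed coherently from atomic Bose-Einstein condensates (BECs) by Raman photoassociation \cite{Wynar00,Winkler05}, and molecular condensates with collective reaction dynamics have been produced near Feshbach resonances \cite{Zhang21,Zhang23}. An attractive route to deeply bound molecules is {\em stimulated Raman adiabatic passage} (STIRAP) \cite{Vitanov17,Mackie00,Hope01,Drummond02}. A Stokes pulse followed by a pump pulse carries the condensate along an atom-molecule dark state, leaving the short-lived excited molecular level almost empty.

Interactions overturn the usual rule that a slower passage is a better one. Following work on the Bose-Hubbard trimer \cite{Dey18,Dey19}, Dey and Vardi \cite{DV} found two mechanisms that make photoassociative STIRAP fail at {\em low} sweep rates $\dot x$. An avoided crossing of stationary points (SPs) leaves an unconverted fraction that grows as $\dot x^{-1/2}$. A chaotic interval of width $\xi$ and spreading time $t_s$ destroys the transfer unless $\dot x>\xi/t_s$. For stronger interactions they found that no pulse duration gives efficient conversion. Later simulations of Bose-Hubbard chains showed that quantum fluctuations reduce the efficiency further, and that the many-body state can leave the SP even before the latter becomes unstable \cite{Varma24}.

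Several remedies are known in mean-field theory. Ling, Pu and Seaman \cite{Ling04} restored the dark state by chirping the two-photon detuning. They obtained its Bogoliubov frequencies and showed numerically that routes avoiding the unstable regions are efficient (see also Refs.~\cite{Ling05,Pu07,Jia11}). Inverse engineering provides exact mean-field trajectories with the collisional shifts compensated \cite{Dorier17,Zhu20}. However, Itin, Watanabe and Konotop \cite{Itin07,Itin08} showed that a linearly stable dark state can be nonlinearly unstable at low-order resonances between its two frequencies, and Ref.~\cite{Itin07} identified passage through resonances as the main difficulty for adiabaticity. To our knowledge, no protocol has been shown to work for the exact many-body dynamics at slow sweep rates.

In this paper we construct such a protocol for arbitrary interactions. We use the one-photon detuning to keep the {\em ratio} of the two Bogoliubov frequencies equal to a fixed, badly approximable number, so that no resonance is ever crossed. We then prove that the $N$-particle system follows the dark state for all rates $e^{-cN^{1/3}}\ll\dot x\ll1$. The two-photon chirp and the frequency formula are those of Ref.~\cite{Ling04}. The protective role of badly approximable frequencies is familiar from the classical \cite{Giorgilli89} and quantum \cite{Sjostrand92,Popov00} theory of time-independent Hamiltonians, and from the choice of tunes in particle accelerators. The new results are the locked protocol, the many-body bound, and a lower bound which shows that linear stability is not sufficient.

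The model is defined in Section~\ref{model}, and its dark SP is given in Section~\ref{sp}. Section~\ref{stability} contains the stability analysis and the locking condition. We treat slow sweeps in mean-field theory in Section~\ref{slow} and quantum fluctuations in Section~\ref{quantum}. Section~\ref{rate} gives the resulting bounds as functions of the sweep rate, and Section~\ref{conclusion} concludes.

\section{Chirped photoassociative STIRAP}\label{model}

Let $\hat a$, $\hat b$ and $\hat g$ annihilate atoms, excited molecules and ground-state molecules. In units of the peak coupling, and with $\hbar=1$, the Hamiltonian is
\begin{equation}
\hat H=\delta\,\hat n_b+\delta_2\,\hat n_g-\frac{\Omega_1}{2\sqrt N}\big(\hat b^\dagger\hat a^2+{\rm h.c.}\big)-\frac{\Omega_2}{2}\big(\hat b^\dagger\hat g+{\rm h.c.}\big)+\frac1{2N}\sum_{\alpha,\beta}u_{\alpha\beta}\hat n_\alpha\hat n_\beta .
\label{H}
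\end{equation}
It conserves $N=\hat n_a+2\hat n_b+2\hat n_g$. The real symmetric matrix $u_{\alpha\beta}$ is arbitrary. The model of Ref.~\cite{DV} has $\delta_2=0$, constant $\delta$, and $u_{ab}=u_{bg}=0$. Here both detunings may depend on the control parameter $x=\epsilon t\in[0,x_f]$, where $\epsilon\equiv\dot x$ is the sweep rate.

The pulses are any smooth functions $\Omega_1(x)\ge0$ and $\Omega_2(x)>0$, with $\Omega_1=0$ near $x=0$. An example is the Gaussian pair $\Omega_{1,2}=e^{-(x-x_{1,2})^2}$, $x_1>x_2$, with the far leading tail of the pump smoothly cut off. The initial state consists of $N$ atoms. At $x_f$ both lasers are switched off, which freezes the populations. The yield is $2P$, with $P=\langle\hat n_g\rangle/N$ at $x_f$.

We eliminate the atomic mode in the Holstein-Primakoff manner \cite{HP}. Labelling states by $(n_b,n_g)$ embeds the $N$-particle space in the Fock space $\mathcal F$ of the two molecular modes, with
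\begin{equation}
\hat n_a=N-2\hat n_b-2\hat n_g,\qquad \hat b^\dagger\hat a^2\to\hat b^\dagger f(\hat n_a).
\end{equation}
Here $f(k)=\sqrt{k(k-1)}$ for $k\ge1$ and $f(k)=0$ for $k<1$. Since $f(0)=f(1)=0$, the physical subspace $n_a\ge0$ is invariant and the representation is exact. The initial state is the vacuum of $\mathcal F$.

The corresponding mean-field energy per atom is the polynomial
\begin{equation}
h=\delta|b|^2+\delta_2|g|^2-\Omega_1\nu\,{\rm Re}\,b-\Omega_2\,{\rm Re}(b^*g)+\tfrac12\sum_{\alpha,\beta}u_{\alpha\beta}\rho_\alpha\rho_\beta ,
\label{h}
\end{equation}
where $\nu=1-2|b|^2-2|g|^2$ and $(\rho_a,\rho_b,\rho_g)=(\nu,|b|^2,|g|^2)$. The equations of motion are $i\dot b=\partial h/\partial b^*$ and $i\dot g=\partial h/\partial g^*$. We write $z\in\mathbb R^4$ for the quadratures of $(b,g)$.

\section{Stationary points}\label{sp}

We look for an SP $z_0(x)$ with $b=0$ and $g=-\sqrt n$. The condition $\partial h/\partial b^*=0$ reads $\Omega_1(1-2n)=\Omega_2\sqrt n$, so that
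\begin{equation}
\sqrt{n}=\frac{2\Omega_1}{\Omega_2+\Omega_e},\qquad \Omega_e=\sqrt{\Omega_2^2+8\Omega_1^2}=\Omega_2+4\Omega_1\sqrt n .
\label{dark}
\end{equation}
Let $v_\alpha=u_{\alpha a}(1-2n)+u_{\alpha g}n$ be the mean-field shifts. The condition $\partial h/\partial g^*=0$ is met by the chirp of Ref.~\cite{Ling04},
\begin{equation}
\delta_2(x)=2v_a-v_g .
\label{chirp2}
\end{equation}
The dark state starts from $n(0)=0$ and ends with the unconverted fraction
\begin{equation}
r\equiv1-2n(x_f)=\frac{2\Omega_2}{\Omega_2+\Omega_e}\bigg|_{x_f}\le\frac{\Omega_2(x_f)}{\sqrt2\,\Omega_1(x_f)} .
\end{equation}
This is independent of the interactions and can be made as small as desired. For the Gaussian pair, $r\le2^{-1/2}e^{-(x_1-x_2)(2x_f-x_1-x_2)}$. The one-photon detuning is still free.

\section{Stability analysis}\label{stability}

We set $b=(q_b+ip_b)/\sqrt2$ and $g=-\sqrt n+(q_g+ip_g)/\sqrt2$. The quadratic part of Eq.~(\ref{h}) is $h_2=\frac12q^TAq+\frac12p^TBp$, with
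\begin{equation}
A=\begin{pmatrix}D&-\Omega_e/2\\-\Omega_e/2&2wn\end{pmatrix},\qquad
B=\begin{pmatrix}D&-\Omega_2/2\\-\Omega_2/2&0\end{pmatrix},
\end{equation}
where $D=\delta+v_b-2v_a$ and $w=4u_{aa}-4u_{ag}+u_{gg}$. Since $\det B<0$, the dark state is an energetic saddle for {\em every} choice of detuning. It lies inside the many-body spectrum, and energy conservation cannot protect it.

The squared Bogoliubov frequencies are the eigenvalues of $BA$. With $\Lambda^2=\Omega_2\Omega_e/4$, its trace and determinant give, in agreement with Ref.~\cite{Ling04},
\begin{equation}
\omega_1^2+\omega_2^2=D^2+2\Lambda^2,\qquad
\omega_1^2\omega_2^2=\Lambda^4-\tfrac12wn\,\Omega_2^2D .
\label{freq}
\end{equation}
We call a protocol {\em stable} if it obeys Eq.~(\ref{chirp2}), $D(x)$ is smooth, and $\omega_1^2>\omega_2^2>0$ on $[0,x_f]$. A smooth symplectic matrix $T(x)$ then brings $h_2$ to the form $\omega_1I_1+\omega_2I_2$, where $I_{1,2}$ are oscillator actions. The two frequencies have opposite signs because $h_2$ is indefinite. Quasiparticles can therefore be created at no energy cost whenever $\omega_1/\omega_2$ is rational, and a ratio that varies with $x$ necessarily passes through such values.

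We prevent this by requiring $|\omega_1/\omega_2|=\varphi\equiv(1+\sqrt5)/2$ for all $x$. Since $(\varphi+1/\varphi)^2=5$, the requirement is $(\omega_1^2+\omega_2^2)^2=5\omega_1^2\omega_2^2$. By Eq.~(\ref{freq}), it is satisfied by
\begin{equation}
\delta(x)=2v_a-v_b-{\rm sgn}(w)\,\Lambda y,\qquad
y^4+4y^2-5\kappa y-1=0,\qquad
\kappa=\frac{|w|\,n\,\Omega_2^2}{2\Lambda^3},
\label{chirp1}
\end{equation}
where either sign may be used if $w=0$. The quartic is convex in $y$ and negative at $y=0$. It thus has exactly one positive root, which is simple and so depends smoothly on $\kappa$. This root equals $(\sqrt5-2)^{1/2}$ at $\kappa=0$ and grows only as $(5\kappa)^{1/3}$.

Equations (\ref{chirp2}) and (\ref{chirp1}) define the {\em locked protocol}. It exists for all $u_{\alpha\beta}$, and it is stable, with
\begin{equation}
\omega_1=\varphi\,\omega,\qquad\omega_2=-\omega,\qquad\omega^2=\frac{(2+y^2)\Lambda^2}{1+\varphi^2}.
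\end{equation}
No frequency vanishes, so no other SP merges with the dark branch. No frequency is complex, so there is no unstable interval. Both mechanisms of Ref.~\cite{DV} are therefore absent. For the rubidium ratios used there ($u_{aa}=u>0$, $u_{gg}=u/2$, $u_{ag}=5u/4$), one finds
\begin{equation}
w=-u/2,\qquad\delta_2=u(3+2n)/4,\qquad\delta=\Lambda y+u(4-3n)/2 .
\end{equation}

The distance from resonance is controlled at every order. For integers $(j,k)\ne(0,0)$, the product $(j\varphi-k)(j/\varphi+k)=j^2+jk-k^2$ is a nonzero integer. Hence
\begin{equation}
|j\omega_1+k\omega_2|\ge\frac{|\omega|}{|j|+|k|}\qquad\text{for all }x .
\label{dioph}
\end{equation}

\section{Slow-sweep dynamics}\label{slow}

To allow for imperfect calibration, we let the actual values of $\Omega_{1,2}$, $\delta$, $\delta_2$ and $u_{\alpha\beta}$ differ from their design values by at most $\eta$, together with their first four $x$ derivatives. The pump remains off near $x=0$. A small error in the assumed atom number is of this type. The symbols $z_0$, $n$, $T$ and $\omega_{1,2}$ always refer to the design.

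We put $\lambda=\epsilon+\eta$ and take $\lambda$ and $1/N$ to be sufficiently small. Primes denote $x$ derivatives. Positive constants $C$ and $c$ may change from line to line. They depend on the design protocol and the interactions, but never on $\epsilon$, $\eta$, $N$, or the cutoff $M$ introduced below.

We first show that, for any stable protocol, the mean-field trajectory with $z(0)=0$ obeys
\begin{equation}
|z-z_0|+|z'-z_0'|\le C\lambda\qquad\text{on }[0,x_f].
\label{mf}
\end{equation}
Estimates of this kind are known in nonlinear adiabatic theory \cite{Pu07,Joye20}. We give the argument because the derivative bound is needed later.

Write the equations of motion as $\epsilon z'=\mathcal V(z,x)$. The Hessian at $z_0$ is invertible, so the implicit function theorem gives an SP $z_s(x)$ of the actual Hamiltonian that is $O(\eta)$-close to $z_0$, together with its first four derivatives. Near $x=0$ we have $z_s=0$. Simple imaginary eigenvalues of a Hamiltonian matrix remain imaginary under small Hamiltonian perturbations. For $L=\partial_z\mathcal V(z_s,x)$ there is thus a matrix $T_s(x)$ such that $T_s^{-1}LT_s$ is antisymmetric, with $T_s$, $T_s^{-1}$ and $T_s'$ bounded. Define
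\begin{equation}
\bar z=z_s+\epsilon z_1+\epsilon^2z_2,\qquad z_1=L^{-1}z_s',\qquad z_2=L^{-1}\big(z_1'-\tfrac12\partial_z^2\mathcal V[z_1,z_1]\big).
\end{equation}
Then $\bar z(0)=0$ and $\epsilon\bar z'-\mathcal V(\bar z,x)=O(\epsilon^3)$. The deviation $\zeta=T_s^{-1}(z-\bar z)$ satisfies
\begin{equation}
\zeta'=\epsilon^{-1}T_s^{-1}LT_s\,\zeta+O\big(|\zeta|+|\zeta|^2/\epsilon+\epsilon^2\big).
\label{zeta}
\end{equation}
The first term does not change $|\zeta|$. As long as $|\zeta|\le\epsilon$, Gronwall's inequality gives $|\zeta|\le C\epsilon^2$, so for small $\epsilon$ this holds on the whole interval. Equation (\ref{zeta}) then gives $|\zeta'|\le C\epsilon$, and Eq.~(\ref{mf}) follows.

A single mean-field trajectory therefore has no low sweep-rate boundary. It is also insensitive to resonances, because its oscillation amplitude vanishes with $\epsilon$. Zero-point fluctuations do not vanish with $\epsilon$, and we now turn to them.

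\section{Quantum fluctuations}\label{quantum}

\subsection{Comoving frame}\label{frame}

This subsection applies to any stable protocol. Following Hepp's method \cite{Hepp74}, we expand around the exact trajectory $z(x)$. Let $U(x)$ be the displacement by $\sqrt Nz(x)$ times the Gaussian unitary that implements $T(x)$. It acts on the quadrature operators as
\begin{equation}
U^\dagger\hat zU=\sqrt N\,z(x)+T(x)\hat\xi ,
\label{U}
\end{equation}
where $\hat\xi$ are the quadratures of the two quasiparticle modes. We denote their number states by $|m_1,m_2\rangle$ and their vacuum by $|0\rangle$, so that $U|0\rangle$ is the Bogoliubov vacuum of the moving condensate. At $x=0$ we have $A=B$. Hence $T(0)$ involves no squeezing, and $U(0)|0\rangle$ is the initial state up to a phase.

The state $\tilde\psi=U^\dagger\psi$ evolves under $\tilde H=U^\dagger\hat HU-iU^\dagger\dot U$. Let $\hat m=\hat m_1+\hat m_2$ and $\hat\ell=\hat m+1$. Let $\mathcal F_M$ be the subspace $m\le M$, where $3\le M\le N^{1/3}$. We use the weighted norms
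\begin{equation}
\|\phi\|_\sigma=\|e^{\sigma\hat m}\phi\|,\qquad0\le\sigma\le3,
\end{equation}
and the operator norms they induce. A monomial of degree $j\le4$ in the ladder operators maps distinct number states to multiples of distinct number states, and changes $m$ by at most $j$. Its action on $\phi$ is therefore bounded by $C\|\hat\ell^{j/2}\phi\|_\sigma$ in the $\sigma$-norm.

We split $f(\hat n_a)$ into $\hat n_a-\frac12$ and a rest. The first part makes $\hat H$ a polynomial. In symmetric ordering it equals $Nh+h^{(1)}+h^{(2)}/N$, evaluated at $\hat z/\sqrt N$, where $h^{(1)}$ has degree at most two and $h^{(2)}$ is a number. We substitute Eq.~(\ref{U}) and collect the operator terms by powers of $N$.

The linear term of order $\sqrt N$ cancels against $-iU^\dagger\dot U$, because $z$ solves the mean-field equations. By Eq.~(\ref{mf}), the quadratic term equals
\begin{equation}
H_0=\omega_1\hat m_1+\omega_2\hat m_2
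\end{equation}
plus a correction $\lambda W_2$, which also includes the $O(\epsilon)$ contribution of $\dot T$. The remaining terms are $N^{-1/2}W_3+N^{-1}W_4$. Each $W_j$ is a Hermitian polynomial of degree at most $j$, and $W_3$ contains only odd degrees. Their coefficients and the $x$ derivatives of these coefficients are bounded by $C$.

The rest of $f$ contributes
\begin{equation}
-\frac{\Omega_1}{2N}\Big[\hat\beta^\dagger F(\nu_z+\hat s)+{\rm h.c.}\Big],\qquad F(\nu)=N\big[f(N\nu)-N\nu+\tfrac12\big],
\label{rest}
\end{equation}
where $\hat\beta=U^\dagger\hat bU/\sqrt N$, $\nu_z+\hat s=U^\dagger\hat n_aU/N$, and $\nu_z$ is the value of $\nu$ on the trajectory. The operator $\hat s$ is the sum of a linear term of order $N^{-1/2}$ and a quadratic term of order $N^{-1}$. It raises $m$ by at most two. On $\mathcal F_{3M+4}$, both $\hat s$ and $\hat s'$ have $\sigma$-norm at most $C\sqrt{M/N}$, while $\hat\beta$, $\hat\beta^\dagger$ and their derivatives have $\sigma$-norm at most $C$.

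Let $r_0=\min_x(1-2n)>0$. Then $\nu_z\ge r_0/2$ by Eq.~(\ref{mf}). For $\nu\ge1/N$,
\begin{equation}
F(\nu)=-\frac1{4\nu}\Big[\sqrt{1-\tfrac1{N\nu}}+1-\tfrac1{2N\nu}\Big]^{-1}.
\end{equation}
This expression is analytic and bounded, uniformly in $N\ge8/r_0$, in the disc $|\nu-\nu_z|\le r_0/4$. Its $j$th Taylor coefficient at $\nu_z$, and the $x$ derivative of that coefficient, are thus at most $C^{j+1}$. Let $F_M(s)$ be the Taylor polynomial of degree $M$. Replacing $F$ by $F_M$ in Eq.~(\ref{rest}) gives an operator $W_*/N$. Summing a geometric series in $C\sqrt{M/N}$ shows that $W_*$ and $W_*'$ have $\sigma$-norm at most $C$ on $\mathcal F_M$.

For the error made in this replacement we have
\begin{equation}
|F(\nu_z+s)-F_M(s)|\le N^2(C|s|)^{M+1}\qquad\text{for all real }s .
\label{taylor}
\end{equation}
For $|s|\le r_0/8$ this is Taylor's estimate, and otherwise it follows from $|F(\nu)|\le N(N|\nu|+\frac12)$. We apply Eq.~(\ref{taylor}) through the spectral theorem for $\hat s$. We also use $\hat\beta\hat\beta^\dagger\le C(1+|\hat s|)$, which follows from $2\hat n_b\le N-\hat n_a$, and $\|\hat s^j\phi\|\le(C\sqrt{M/N})^j\|\phi\|$ for $\phi\in\mathcal F_M$ and $j\le M+2$.

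Altogether, after dropping a real number that affects only the global phase,
\begin{equation}
\tilde H=H_0+X+W+R,\qquad X=N^{-1/2}W_3,\qquad W=\lambda W_2+N^{-1}(W_4+W_*),
\label{Ht}
\end{equation}
and for $\phi\in\mathcal F_M$,
\begin{align}
\|X\phi\|_\sigma&\le CN^{-1/2}\|\hat\ell^{3/2}\phi\|_\sigma,\label{bX}\\
\|W\phi\|_\sigma&\le C\|(\lambda\hat\ell+\hat\ell^2/N)\phi\|_\sigma,\label{bW}\\
\|R\phi\|&\le N\big(C\sqrt{M/N}\big)^{M+1}\|\phi\|.\label{bR}
\end{align}
The first two bounds also hold for $X'$ and $W'$. The prefactor in the third is at most $C^3(CN^{-1/3})^{M-2}\le Ce^{-M}$. For $M=3$ it is $O(1/N)$.

\subsection{Quasi-stationary state of the locked protocol}

We now specialize to the locked protocol and choose
\begin{equation}
M=\big\lfloor c_0\min(\lambda^{-1/2},N^{1/3})\big\rfloor,
\label{M}
\end{equation}
with a small constant $c_0\le1$ to be fixed below. We shall construct a vector $\Phi(x)\in\mathcal F_M$ and a real $E(x)$ such that
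\begin{equation}
\|\Phi-|0\rangle\|+\|\Phi'\|\le C(\lambda+N^{-1/2}),\qquad
\|(\tilde H-E)\Phi\|\le Ce^{-M}.
\label{quasi}
\end{equation}
The construction removes the cubic term and then solves the eigenvalue problem on $\mathcal F_M$.

The cubic term is removed by a Schrieffer-Wolff transformation \cite{SW}. Each normally ordered monomial in $X$ changes $H_0$ by $j\omega_1+k\omega_2$, with $j+k$ odd and $|j|+|k|\le3$. By Eq.~(\ref{dioph}) this change is at least $|\omega|/3$ in modulus. Dividing each monomial by minus this change gives an anti-Hermitian polynomial $S$ with $[H_0,S]=-X$. Both $S$ and $S'$ obey Eq.~(\ref{bX}). The commutator $Y=[X,S]$ is Hermitian, has degree at most four, and has coefficients of order $1/N$. Thus $Y$ and $Y'$ obey Eq.~(\ref{bW}).

Let $\Pi$ be the projector on $\mathcal F_M$, and write $\bar O=\Pi O\Pi$. Since $M^3\le N$, the operators $\bar S$ and $\bar S'$ have $\sigma$-norm at most $C$. The same then holds for $e^{\theta\bar S}$ and its $x$ derivative when $|\theta|\le1$. Because $\Pi$ commutes with $H_0$, we have $[H_0,\bar S]=-\bar X$. Integrating the $\theta$ derivative of $e^{-\theta\bar S}(H_0+\theta\bar X)e^{\theta\bar S}$ gives the exact identity on $\mathcal F_M$
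\begin{equation}
e^{-\bar S}(H_0+\bar X+\bar W)e^{\bar S}=H_0+G+\int_0^1\theta\,e^{-\theta\bar S}Ze^{\theta\bar S}d\theta ,
\label{sw}
\end{equation}
where
\begin{align}
G&=e^{-\bar S}\bar We^{\bar S}+\int_0^1\theta\,e^{-\theta\bar S}\bar Ye^{\theta\bar S}d\theta,\\
Z&=[\bar X,\bar S]-\bar Y=\Pi S(1-\Pi)X\Pi-\Pi X(1-\Pi)S\Pi .
\end{align}
The operator $Z$ has norm at most $C$ and annihilates all states with $m\le M-3$. Hence
\begin{equation}
\|Z\phi\|\le Ce^{-M}\|\phi\|_1 .
\label{bZ}
\end{equation}
The operator $G$ is Hermitian. Equation (\ref{bW}) and the inequality $\|\hat\ell^2\phi\|_2\le C\|\phi\|_3$ give
\begin{equation}
\|G\|_1+\|G'\|_1\le C\Big(\lambda M+\frac{M^2}{N}\Big),\qquad
\|G|0\rangle\|_2+\|G'|0\rangle\|_2\le C\Big(\lambda+\frac1N\Big).
\label{bG}
\end{equation}

We next seek an eigenvector $\phi_0=|0\rangle+\chi$ of $H_0+G$, with $\langle0|\chi\rangle=0$. Let $\mathcal R$ equal $H_0^{-1}$ on the complement of $|0\rangle$ in $\mathcal F_M$, and zero on $|0\rangle$. Locking enters through two facts. First, Eq.~(\ref{dioph}) gives $|\mathcal R|\le C\hat m$, so that
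\begin{equation}
\|\mathcal R\|_1\le CM,\qquad\|\mathcal R\phi\|_1\le C\|\phi\|_2 .
\label{bRes}
\end{equation}
Second, $H_0=\omega(x)(\varphi\hat m_1-\hat m_2)$ implies $\mathcal R'=-(\omega'/\omega)\mathcal R$. Differentiation therefore produces no additional small denominators.

The eigenvalue equation is equivalent to
\begin{equation}
\chi=\mathcal K(\chi)\equiv\mathcal R\,(E\chi-G\phi_0),\qquad E=\langle0|G|\phi_0\rangle .
\end{equation}
Equations (\ref{M}), (\ref{bG}) and (\ref{bRes}) give
\begin{equation}
\|\mathcal R\|_1\big(\|G\|_1+\|G'\|_1\big)\le C\big(\lambda M^2+M^3/N\big)\le C(c_0^2+c_0^3).
\end{equation}
The constant here does not depend on $c_0$, and we fix $c_0$ so that the right side is at most $1/8$. On the ball $\|\chi\|_1\le1$ we have $|E|\le2\|G\|_1$. The map $\mathcal K$ then has Lipschitz constant at most $4\|\mathcal R\|_1\|G\|_1\le1/2$, and $\|\mathcal K(0)\|_1\le1/8$. It thus has a unique fixed point in the ball, with
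\begin{equation}
\|\chi\|_1\le2\|\mathcal RG|0\rangle\|_1\le C(\lambda+1/N).
\end{equation}
The eigenvalue $E$ is real because $H_0+G$ is Hermitian. By the implicit function theorem $\chi$ is differentiable in $x$, and
\begin{equation}
\|\chi'\|_1\le2\Big\|-\frac{\omega'}{\omega}\chi+\mathcal R\big(\langle0|G'|\phi_0\rangle\chi-G'|0\rangle-G'\chi\big)\Big\|_1\le C(\lambda+1/N).
\end{equation}

Finally we set $\Phi=e^{\bar S}\phi_0$, so that $\|\Phi\|_1\le C$. Equation (\ref{bX}) gives $\|\bar S\phi\|+\|\bar S'\phi\|\le CN^{-1/2}\|\phi\|_1$. Together with
\begin{equation}
\Phi'=e^{\bar S}\chi'+\int_0^1e^{(1-\theta)\bar S}\bar S'e^{\theta\bar S}\phi_0\,d\theta ,
\end{equation}
this proves the first bound in Eq.~(\ref{quasi}). For the second, Eq.~(\ref{sw}) gives
\begin{equation}
(\tilde H-E)\Phi=\int_0^1\theta\,e^{(1-\theta)\bar S}Ze^{\theta\bar S}\phi_0\,d\theta+(1-\Pi)(X+W)\Phi+R\Phi .
\end{equation}
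The first term has norm at most $Ce^{-M}$ by Eq.~(\ref{bZ}). The second is at most $e^{-M}\|(X+W)\Phi\|_1\le Ce^{-M}$ by Eqs.~(\ref{bX}) and (\ref{bW}). The third is at most $Ce^{-M}$ by Eq.~(\ref{bR}). This establishes Eq.~(\ref{quasi}).

\section{Dependence of the yield on the sweep rate}\label{rate}

We measure the departure of the exact state $\psi$ from the followed Bogoliubov vacuum by
\begin{equation}
d=\max_{0\le x\le x_f}\,\min_\vartheta\big\|\psi-e^{i\vartheta}U(x)|0\rangle\big\| .
\end{equation}

\medskip
\noindent{\bf Theorem.} {\em Fix any interaction matrix $u_{\alpha\beta}$ and any pulses as in Section~\ref{model}, and apply the locked protocol with calibration error $\eta\ge0$. There are constants $C,c>0$ such that, for all $\epsilon$, $\eta$ and $N$ with $\epsilon+\eta+1/N\le c$,
\begin{equation}
d\le C\mathcal E,\qquad
\mathcal E=\epsilon+\eta+N^{-1/2}+\frac1\epsilon\Big(e^{-cN^{1/3}}+e^{-c/\sqrt\eta}\Big).
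\label{main}
\end{equation}
The last exponential is absent for $\eta=0$. Throughout the sweep,
\begin{equation}
\big\langle(\hat n_g/N-n)^2\big\rangle+\langle\hat n_b\rangle/N\le C\mathcal E^2,
\label{pop}
\end{equation}
and in particular $|1-2P-r|\le C\mathcal E$.}

\medskip
\noindent{\em Proof.} By Eq.~(\ref{quasi}), the vector $e^{-i\int E\,dt}\,\Phi(\epsilon t)$ solves the comoving Schr\"odinger equation up to a residual of norm at most $C\epsilon(\lambda+N^{-1/2})+Ce^{-M}$. Since $\tilde H$ is Hermitian, its distance from $\tilde\psi$ grows no faster than this residual. The initial distance is at most $C(\lambda+N^{-1/2})$, and the sweep lasts a time $x_f/\epsilon$. Using Eq.~(\ref{quasi}) once more to replace $\Phi$ by $|0\rangle$, we obtain
\begin{equation}
d\le C\big(\lambda+N^{-1/2}+\epsilon^{-1}e^{-M}\big).
\end{equation}
Equation (\ref{M}) implies $e^{-M}\le C(e^{-cN^{1/3}}+e^{-c/\sqrt\eta}+e^{-c/\sqrt\epsilon})$. Since $\epsilon^{-1}e^{-c/\sqrt\epsilon}\le C\epsilon$, Eq.~(\ref{main}) follows.

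Now let $O$ be either $\hat n_g/N-n$ or $(\hat n_b/N)^{1/2}$. It commutes with the projector on the physical subspace, where its norm is at most one. Therefore $\|O\psi\|\le\|OU|0\rangle\|+d$. By Eqs.~(\ref{mf}) and (\ref{U}), $\|OU|0\rangle\|\le C(\lambda+N^{-1/2})$, which proves Eq.~(\ref{pop}). \hfill$\square$

\medskip
For exact calibration, the theorem gives
\begin{equation}
1-2P=r+O\big(\dot x+N^{-1/2}\big)\qquad\text{for}\qquad e^{-cN^{1/3}/2}\le\dot x\ll1 .
\label{window}
\end{equation}
This is the counterpart of the $\dot x^{-1/2}$ law and of the condition $\dot x>\xi/t_s$ of Ref.~\cite{DV}. The operating window now exists at every interaction strength, and its lower edge tends to zero faster than any power of $N$. Calibration errors matter for this edge only through $e^{-c/\sqrt\eta}$, so the irrational ratio need not be realized exactly.

Conversion can also be made complete. Take the Gaussian pair, $\eta=0$, and any sequence of rates $\epsilon_N\to0$ with $\ln(1/\epsilon_N)=o(N^{1/3})$. Then $2P\to1-r$ for each fixed $x_f$. Letting $x_f$ grow sufficiently slowly with $N$ gives $2P\to1$.

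It remains to show that the linear stability criterion of Ref.~\cite{Ling04} would not have been enough. Consider a stable protocol with $\omega_1+2\omega_2=0$ at some $x_r\in(0,x_f)$. Let $\Gamma$ be the matrix element $\langle1,2|W_3|0\rangle$ at $x_r$, evaluated on the dark state. It vanishes without interactions \cite{Itin07}. The Appendix gives it in closed form and shows that arbitrarily weak interactions with $w\neq0$ make it nonzero.

\medskip
\noindent{\bf Proposition.} {\em If $\Gamma\ne0$ and $\eta=0$, then for small $\epsilon$ and large $N$,}
\begin{equation}
d\ge c\min\big\{1,(N\epsilon)^{-1/2}\big\}.
\label{lower}
\end{equation}

\noindent{\em Proof.} Let $a_0=\langle0|\tilde\psi\rangle$ and $a_1=\langle1,2|\tilde\psi\rangle$. The part of $\tilde\psi$ orthogonal to $|0\rangle$ has norm at most $d$, so $|a_1|\le d$ and $|a_0|^2\ge1-d^2$. We use Eqs.~(\ref{Ht})--(\ref{bR}) with $M=3$. Since $\langle1,2|W_2|0\rangle=0$,
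\begin{align}
i\dot a_0&=O(\epsilon+N^{-1/2}),\\
i\dot a_1&=(\omega_1+2\omega_2)a_1+N^{-1/2}\langle1,2|W_3|0\rangle\,a_0+O\big(d\epsilon+dN^{-1/2}+N^{-1}\big).
\end{align}
In the interval $0\le x-x_r\le\sqrt\epsilon$ we have $\omega_1+2\omega_2=O(\sqrt\epsilon)$ and $\langle1,2|W_3|0\rangle=\Gamma+O(\sqrt\epsilon)$. The product $Q=a_0^*a_1$ therefore obeys
\begin{equation}
i\dot Q=N^{-1/2}\big[\Gamma+O(\sqrt\epsilon+N^{-1/2})\big]+O\big(d\sqrt\epsilon+dN^{-1/2}\big).
\end{equation}
This interval lasts a time $\epsilon^{-1/2}$, and $|Q|\le d$. Integrating, with $\alpha=(N\epsilon)^{-1/2}$, we find $2d\ge\alpha|\Gamma|/2-Cd(1+\alpha)$. Hence $d\ge c\,\alpha/(1+\alpha)$, which is Eq.~(\ref{lower}). \hfill$\square$

\medskip
At $\dot x=1/N$, for example, such a stable protocol has $d\ge c$, whereas the locked protocol has $d\le CN^{-1/2}$. This failure is invisible both in the bifurcation diagram and in the imaginary parts of the frequencies. The proposition concerns the many-body state and does not by itself imply a macroscopic loss of yield.

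\section{Conclusion}\label{conclusion}

The low sweep-rate boundaries of photoassociative STIRAP depend on the route taken through parameter space. The dark state is always an energetic saddle, but at any interaction strength the two detunings suffice to keep it stationary, elliptic and free of resonances. Along this route there is no low-rate boundary in mean-field theory, and the boundary of the exact $N$-particle dynamics lies below $e^{-cN^{1/3}}$. A route that is merely stable can lose the followed state at $\dot x\sim1/N$.

The result has three limitations. First, the constants are not optimized, and they deteriorate as $r\to0$ or as the interactions grow. Second, we have not shown that the exponent $1/3$ is optimal. We expect it to be, because at $m\sim N^{1/3}$ the anharmonic shifts $m^2/N$ become as large as the detunings $1/m$ of Eq.~(\ref{dioph}). Third, the model, like that of Ref.~\cite{DV}, has three modes and no losses. For $\eta=0$ and rates in the window (\ref{window}), Eq.~(\ref{pop}) bounds the time-integrated excited fraction by $C[\dot x+1/(N\dot x)]$. Our estimates thus guarantee a small exposure to spontaneous emission only for $1/N\ll\dot x\ll1$.

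\appendix*
\section{The 1:2 coupling}

The cubic part of Eq.~(\ref{h}) at the dark state is given by
\begin{equation}
\sqrt2\,h_3=\Omega_1q_b\big(q_b^2+p_b^2+q_g^2+p_g^2\big)-\sqrt n\,q_g\big[w(q_g^2+p_g^2)+\tilde w(q_b^2+p_b^2)\big],
\label{h3}
\end{equation}
where $\tilde w=4u_{aa}-2u_{ab}-2u_{ag}+u_{bg}$. We use units with $\Lambda(x_r)=1$ and assume $\Omega_1(x_r)>0$. Put $\mu=\Omega_2/\Omega_e<1$ and $\tau=\omega_2^2$. Then $\Omega_2=2\sqrt\mu$ and $\Omega_1\sqrt n=(1-\mu)/(2\sqrt\mu)$. At the resonance, Eq.~(\ref{freq}) gives $D^2=5\tau-2$ and $2wn\mu D=1-4\tau^2$. The equations $\dot q=Bp$, $\dot p=-Aq$ have the solutions $e_je^{-i\omega_jt}$, with
\begin{equation}
e_j=(q_b,q_g,p_b,p_g)=\Big(\frac{\omega_j^2-1}{D\omega_j},\,-\frac{\sqrt\mu}{\omega_j},\,-i,\,-i\,\frac{D^2+1-\omega_j^2}{D\sqrt\mu}\Big).
\end{equation}
Up to a nonzero normalization, $\Gamma^*$ is the coefficient of $c_1c_2^2$ in Eq.~(\ref{h3}) evaluated at $c_1e_1+c_2e_2$. This coefficient equals
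\begin{equation}
\frac{3\Omega_1(1-2\tau)}{D^3\omega_1\tau}\,(K_1+K_2+K_3),
\end{equation}
where the terms with $\Omega_1$, $w$ and $\tilde w$ in Eq.~(\ref{h3}) give, respectively,
\begin{align}
K_1&=-2\tau^2+6\tau-1-\mu(5\tau-2)+\tau(4\tau-1)(1+2\tau)/\mu,\\
K_2&=-\frac{1+2\tau}{1-\mu}\Big[\frac{\tau(4\tau-1)}{\mu}-\mu(5\tau-2)\Big],\\
K_3&=-\tilde wD\,(4\tau-1)\,\frac{\mu}{1+\mu}.
\end{align}
As the interactions tend to zero, $\tau\to1/2$ and $K_1+K_2+K_3\to(1-\mu)/2>0$. The remaining factor $1-2\tau=2wn\mu D/(1+2\tau)$ is nonzero whenever $w\ne0$. Hence $\Gamma\ne0$ for all sufficiently weak interactions with $w\ne0$.

\begin{thebibliography}{99}
\bibitem{Wynar00} R. Wynar, R. S. Freeland, D. J. Han, C. Ryu, and D. J. Heinzen, Science {\bf 287}, 1016 (2000).
\bibitem{Winkler05} K. Winkler, G. Thalhammer, M. Theis, H. Ritsch, R. Grimm, and J. Hecker Denschlag, Phys. Rev. Lett. {\bf 95}, 063202 (2005).
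\bibitem{Zhang21} Z. Zhang, L. Chen, K.-X. Yao, and C. Chin, Nature {\bf 592}, 708 (2021).
\bibitem{Zhang23} Z. Zhang, S. Nagata, K.-X. Yao, and C. Chin, Nat. Phys. {\bf 19}, 1466 (2023).
\bibitem{Vitanov17} N. V. Vitanov, A. A. Rangelov, B. W. Shore, and K. Bergmann, Rev. Mod. Phys. {\bf 89}, 015006 (2017).
\bibitem{Mackie00} M. Mackie, R. Kowalski, and J. Javanainen, Phys. Rev. Lett. {\bf 84}, 3803 (2000).
\bibitem{Hope01} J. J. Hope, M. K. Olsen, and L. I. Plimak, Phys. Rev. A {\bf 63}, 043603 (2001).
\bibitem{Drummond02} P. D. Drummond, K. V. Kheruntsyan, D. J. Heinzen, and R. H. Wynar, Phys. Rev. A {\bf 65}, 063619 (2002).
\bibitem{Dey18} A. Dey, D. Cohen, and A. Vardi, Phys. Rev. Lett. {\bf 121}, 250405 (2018).
\bibitem{Dey19} A. Dey, D. Cohen, and A. Vardi, Phys. Rev. A {\bf 99}, 033623 (2019).
\bibitem{DV} A. Dey and A. Vardi, arXiv:2003.01981 (2020).
\bibitem{Varma24} A. V. Varma, A. Vardi, and D. Cohen, arXiv:2409.00952 (2024).
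\bibitem{Ling04} H. Y. Ling, H. Pu, and B. Seaman, Phys. Rev. Lett. {\bf 93}, 250403 (2004).
\bibitem{Ling05} H. Y. Ling, P. Maenner, and H. Pu, Phys. Rev. A {\bf 72}, 013608 (2005).
\bibitem{Pu07} H. Pu, P. Maenner, W. Zhang, and H. Y. Ling, Phys. Rev. Lett. {\bf 98}, 050406 (2007).
\bibitem{Jia11} N. Jia, J. Qian, G. Dong, and W. Zhang, arXiv:1112.3731 (2011).
\bibitem{Dorier17} V. Dorier, M. Gevorgyan, A. Ishkhanyan, C. Leroy, H. R. Jauslin, and S. Gu\'erin, Phys. Rev. Lett. {\bf 119}, 243902 (2017).
\bibitem{Zhu20} J.-J. Zhu and X. Chen, arXiv:2012.07611 (2020).
\bibitem{Itin07} A. P. Itin and S. Watanabe, Phys. Rev. Lett. {\bf 99}, 223903 (2007).
\bibitem{Itin08} A. P. Itin, S. Watanabe, and V. V. Konotop, Phys. Rev. A {\bf 77}, 043610 (2008).
\bibitem{Giorgilli89} A. Giorgilli, A. Delshams, E. Fontich, L. Galgani, and C. Sim\'o, J. Differential Equations {\bf 77}, 167 (1989).
\bibitem{Sjostrand92} J. Sj\"ostrand, Asymptotic Anal. {\bf 6}, 29 (1992).
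\bibitem{Popov00} G. Popov, Ann. Henri Poincar\'e {\bf 1}, 249 (2000).
\bibitem{HP} T. Holstein and H. Primakoff, Phys. Rev. {\bf 58}, 1098 (1940).
\bibitem{Joye20} C. Fermanian-Kammerer and A. Joye, Nonlinearity {\bf 33}, 4715 (2020).
\bibitem{Hepp74} K. Hepp, Commun. Math. Phys. {\bf 35}, 265 (1974).
\bibitem{SW} J. R. Schrieffer and P. A. Wolff, Phys. Rev. {\bf 149}, 491 (1966).
\end{thebibliography}

\end{document}
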